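\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cU}{\mathsf{U}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\md}{\mathit{mid}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\Main}{\mathit{Main}}
\newcommand{\Triple}{\mathit{Triple}}
\newcommand{\test}{\mathit{test}}
\newcommand{\wk}{\mathit{wk}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Context-bounded analysis with dynamic creation of threads\\ and nested scopes is hyper-Ackermann-hard}
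\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A bound on the context switches of each thread makes state reachability decidable for programs that create threads dynamically. The problem is EXPSPACE-complete for finite-state threads and 2EXPSPACE-complete for recursive ones, provided that the scheduler may always pick any pending thread. We consider programs in which threads can open nested scopes, and in which some threads cannot run inside a scope opened after their creation. We prove that state reachability is then hard for the hyper-Ackermannian class $\FF_{\omega^\omega}$, already for finite-state threads and the bound~$2$. In terms of counters, the lower bound conjectured for pushdown vector addition systems holds once four of the counters are local to procedure calls. The same bound follows for extended branching vector addition systems with ordered constraints, and for two-variable logic on data trees with document order. The best previous lower bounds for these problems were Ackermannian. The proof certifies a hyper-Ackermannian ratio between two counters by iterated averaging, without computing an inverse function.
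\end{abstract}

\section*{Introduction}

Context-bounded analysis \cite{QR05} searches for errors in the executions of a concurrent program that have few context switches. Atig, Bouajjani and Qadeer \cite{ABQ11} adapted it to dynamic creation of threads by imposing the bound on each thread separately. They showed that state reachability is then EXPSPACE-complete for finite-state threads and in 2EXPSPACE for pushdown threads. The second bound was later proved optimal \cite{BMTZ20}. Both results rest on the fact that the pending threads form a single pool, which can be represented by the counters of a vector addition system with states (VASS).

Many programs organize their threads hierarchically. A thread that waits for a subtask, or enters a nested event loop, is suspended while other threads run on top of it. The runtime may also restrict which threads can run there, as OpenMP does for tied tasks. We capture this by a small extension of the model of \cite{ABQ11}. A thread may \emph{open a scope}, and it is resumed when the scope is closed. \emph{Detached} threads can be scheduled in every scope. A \emph{scoped} thread belongs to the scope in which it was created, and can be scheduled only when that scope is the innermost one. If it is still pending when its scope is closed, it passes to the enclosing scope. In particular, no pool is ever tested for emptiness, and no pending thread is ever discarded.

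When all threads are detached, this model is the pushdown VASS. Its reachability problem has recently been shown decidable in hyper-Ackermannian time, and this is conjectured to be optimal \cite{GKM25}. However, the best known lower bound is the Ackermannian one for plain VASSs \cite{CO21,Ler21}. To our knowledge, the same is true of branching VASSs and of extended branching VASSs. The question addressed here is whether hierarchical structure can take the complexity beyond Ackermann in the absence of resets and zero tests.

We show that it can. With scopes, state reachability is $\FF_{\omega^\omega}$-hard for finite-state threads, the context bound $2$, and four kinds of scoped threads. Hence it has no multiply recursive algorithm. The result comes from a lower bound for recursive counter programs in which a \emph{scoped counter} starts from zero in each call and is added to the caller's copy on return. We prove that halting of such programs is $\FF_{\omega^d}$-hard with $d+8$ global counters and four scoped ones. We then transfer the lower bound to extended branching VASSs with ordered constraints, and to two-variable logic on data trees with document order.

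The usual proofs of hyper-Ackermannian lower bounds weakly compute a fast-growing function and then its inverse \cite{CS08}. Pushdown VASSs can do the first step \cite{LPS14}, but not the second \cite{LPSS19}. Our proof replaces the inverse by an argument about prices. The program buys tokens at prices that depend on a vector of $\N^d$, and it blends tokens of different prices along the call tree of a $d$-fold Ackermann recursion. The prices are arranged so that the output can be cheaper than a fixed simple threshold, but each increment of the value computed by the recursion halves the largest possible saving. In \emph{every} run, therefore, the number of tokens is at least $2^N$ times the saving, where $N$ is the value computed in that run. A run that stops early just certifies a smaller ratio. The best run attains the bound with a hyper-Ackermannian $N$, and this ratio pays for the zero tests of a counter machine.

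All our results are lower bounds. We do not prove decidability for the model with scopes. The conjecture for pushdown VASSs, which is the case without scoped counters, remains open.

\paragraph{Related work.}
The model of \cite{ABQ11} has also been studied for liveness \cite{BMTZ21} and with thread pools \cite{BMTZ22}. Tasks that are local to a call and escape to the caller appear in the recursively parallel programs of Bouajjani and Emmi \cite{BE12}, where they are related to branching VASSs. Reachability in branching VASSs is now known to be decidable \cite{BLS26}. Extended branching VASSs were introduced in \cite{JSD16} for the study of two-variable logic on data trees, and they also arise in the equivalence problem for a fragment of ML \cite{CMO17}. Lower bounds for pushdown VASSs of fixed dimension, all primitive recursive, are given in \cite{CJLLO23}.

Several parts of our proof are borrowed. The idea that iterated averaging produces extremely small gaps comes from the fusible numbers of Erickson, Nivasch and Xu \cite{ENX21}. Our control structure is a variant of the weak computers of \cite{LPS14}. Paying for zero tests with a multiplication triple is due to \cite{CLLLM19}, and our test gadget follows Lasota \cite{Las22}. The use of the stack for a final zero test is from \cite{Laz13,LST15}, and the simulation of counters by threads is from \cite{ABQ11}. What is new is the generator of triples in Sections~\ref{sec:prices}--\ref{sec:triple}.

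\section{Preliminary definitions and notations}

\subsection{Integers and vectors}
We write $[i,j]$ for the set of integers between $i$ and $j$. The components of $\va\in\N^d$ are $a_1,\dots,a_d$, and $\ve_i$ is the $i$-th unit vector. We associate with $\va$ the ordinal $\alpha(\va)=\omega^{d-1}a_1+\dots+\omega\, a_{d-1}+a_d$. Induction on $\va$ always means induction on $\alpha(\va)$, that is, on the lexicographic order.

\subsection{Fast-growing complexity classes}
We follow \cite{Sch16}. The limit ordinals up to $\omega^\omega$, written in Cantor normal form, have the fundamental sequences $(\xi+\omega^{j+1})(x)=\xi+\omega^j(x+1)$ and $\omega^\omega(x)=\omega^{x+1}$. The fast-growing functions are given by
\[
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{\,x+1}(x),\qquad F_\lambda(x)=F_{\lambda(x)}(x),
\]
where the exponent denotes iteration and $\lambda$ is a limit. For $\alpha\ge\omega$, the class $\mathscr F_{<\alpha}$ contains the functions computable in time bounded by a fixed iterate of some $F_\xi$ with $\xi<\alpha$. The class $\FF_\alpha$ contains the problems decidable in time $F_\alpha(p(n))$ for some $p\in\mathscr F_{<\alpha}$, and hardness refers to many-one reductions in $\mathscr F_{<\alpha}$. The classes $\FF_\omega$ and $\FF_{\omega^\omega}$ are called Ackermann and hyper-Ackermann. An $\FF_\alpha$-hard problem belongs to no $\FF_\xi$ with $\xi<\alpha$.

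\subsection{Counter machines}
A counter machine is a finite automaton whose transitions increment, decrement or test for zero one of two counters $c_1,c_2$. It accepts if it can reach its final state from its initial state with both counters initially zero. We assume that it empties both counters before entering the final state. Counter machines simulate Turing machines with an elementary overhead \cite{Min67}, and the classes $\FF_\alpha$ are insensitive to such overheads \cite[Section~4]{Sch16}. This gives the following standard fact.

\begin{thm}[\cite{Min67,Sch16}]\label{thm:source}
Let $\omega\le\alpha\le\omega^\omega$. For every problem in $\FF_\alpha$, there is a function in $\mathscr F_{<\alpha}$ that maps each instance to a counter machine $\mathcal K$ and a number $x$ in unary such that: $(1)$ for a positive instance, $\mathcal K$ accepts within $F_\alpha(x)$ steps, and $(2)$ for a negative instance, $\mathcal K$ does not accept.
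\end{thm}

\section{Dynamic networks of concurrent finite-state systems with scopes}

We extend the dynamic networks of concurrent finite-state systems (DCFSs) of \cite{ABQ11} by rules that open and close scopes.

\subsection{Syntax}

\begin{defi}[Scoped DCFS]
A scoped DCFS is a tuple $\mathcal M=(Q,\Gamma,\Gamma_{\sf sc},\Delta,q_0,\gamma_0)$. Here $Q$ is a finite set of global states, $\Gamma$ is a finite set of thread states, $\Gamma_{\sf sc}\subseteq\Gamma$ is the set of scoped thread states, $q_0\in Q$, and $\gamma_0\in\Gamma\setminus\Gamma_{\sf sc}$. The finite set $\Delta$ contains rules of the following forms, where $q,q'\in Q$, $\gamma,\gamma'\in\Gamma$ and $u\in\Gamma\cup\{\epsilon\}$:
\begin{itemize}
\item creation: $\pr{q,\gamma}\to\pr{q',\gamma'}\triangleright u$;
\item interruption: $\pr{q,\gamma}\mapsto\pr{q',u}$;
\item resumption: $q\mapsto q'\triangleleft\gamma$;
\item opening: $\pr{q,\gamma}\downarrow\pr{q',\gamma'}$;
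\item closing: $q\uparrow q'$.
\end{itemize}
\end{defi}

\subsection{Semantics}

A thread is a pair $(\gamma,i)\in\Gamma\times\N$, where $i$ is its switch number. A pool is a finite multiset of threads. A configuration consists of a global state, at most one active thread, a pool of detached threads, and a nonempty stack of scopes. Each scope has a pool, and each scope but the bottom one has a thread called its owner. To \emph{post} $(\gamma,i)$ is to add it to the pool of the top scope if $\gamma\in\Gamma_{\sf sc}$, and to the detached pool otherwise. Posting $(\epsilon,i)$ does nothing.

Every rule changes the global state from $q$ to $q'$. Creation, interruption and opening require an active thread $(\gamma,i)$. The other two rules require that no thread is active.
\begin{itemize}
\item Creation turns the active thread into $(\gamma',i)$ and posts $(u,i+1)$.
\item Interruption removes the active thread and posts $(u,i+1)$.
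\item Resumption takes a thread in state $\gamma$ out of the detached pool or the pool of the top scope, and makes it active.
\item Opening removes the active thread and pushes a scope with an empty pool and the owner $(\gamma',i+1)$.
\item Closing pops a scope other than the bottom one, adds its pool to that of the scope below, and makes its owner active.
\end{itemize}
Initially, the global state is $q_0$, there is one scope with an empty pool, and the only thread is the pending detached thread $(\gamma_0,0)$.

\subsection{Reachability problems}

\begin{defi}
The state reachability (SR) problem asks whether a given global state occurs in a reachable configuration without an active thread. The $k$-bounded state reachability (BSR$[k]$) problem asks the same for runs in which every active thread has switch number at most $k$.
\end{defi}

Without opening rules, these are the problems of \cite{ABQ11}, which are EXPSPACE-complete (for $k\ge2$ in the bounded case).

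\section{The SR problem and the BSR$[k]$ problem for scoped DCFSs}

Our main result is the following.

\begin{thm}\label{thm:main}
The SR problem and the BSR$[k]$ problem, with $k\ge2$, for scoped DCFSs are $\FF_{\omega^\omega}$-hard, even when $|\Gamma_{\sf sc}|=4$.
\end{thm}

The proof has two parts. In this section, we introduce scoped counter programs and reduce their halting problem to both problems (Proposition~\ref{prop:threads}). In Section~\ref{sec:scp}, we prove that this halting problem is $\FF_{\omega^\omega}$-hard (Theorem~\ref{thm:scp}).

\subsection{Scoped counter programs}

A scoped counter program (SCP) has finitely many \emph{global} counters, \emph{scoped} counters and procedures, among them a main procedure. An \emph{update} is an integer vector indexed by the counters. We write it as a linear combination in brackets, so that $[-2c+c']$ subtracts $2$ from $c$ and adds $1$ to $c'$. Coefficients are encoded in unary. The body of a procedure is a regular expression over updates and procedure names.

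A \emph{call} of a procedure starts with given values of the global counters, and with its own copy of the scoped counters set to zero. It chooses a word in the language of the body and executes it from left to right:
\begin{itemize}
\item An update is added to the counters. It can be executed only if all values remain nonnegative.
\item A procedure name is executed by a call of that procedure. This subcall acts on the same global counters. When it ends, the final values of its scoped counters, which we say it \emph{returns}, are added to those of the caller.
\end{itemize}
By a call we always mean a finite, completed one. The program \emph{halts} if its main procedure has a call that starts with all global counters at zero. Without scoped counters, this is the coverability problem for pushdown VASSs.

\subsection{From the halting problem for SCPs to the BSR$[2]$ problem}

Consider an SCP. In polynomial time, we turn its bodies into finite automata with disjoint sets of states, whose transitions are labelled by procedure names or by unit updates $[+c]$ and $[-c]$. We add two states $\mathit{start}$ and $\mathit{done}$, joined by a transition that calls the main procedure.

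The global states of the scoped DCFS $\mathcal M$ are $q_0$, $\mathit{ret}$, and the states and transitions of these automata. Its thread states are $\gamma_0$, $\wk$, $\wk'$, the counters, and the states of the automata. The set $\Gamma_{\sf sc}$ consists of the scoped counters. The rules are as follows:
\begin{itemize}
\item $q_0\mapsto q_0\triangleleft\gamma_0$, \ $\pr{q_0,\gamma_0}\to\pr{q_0,\gamma_0}\triangleright\wk$, and $\pr{q_0,\gamma_0}\mapsto\pr{\mathit{start},\epsilon}$. These create any number of worker threads.
\item For $t=(p,[+c],p')$: \ $p\mapsto t\triangleleft\wk$, \ $\pr{t,\wk}\to\pr{t,\wk'}\triangleright c$, and $\pr{t,\wk'}\mapsto\pr{p',\epsilon}$.
\item For $t=(p,[-c],p')$: \ $p\mapsto t\triangleleft c$ and $\pr{t,c}\mapsto\pr{p',\epsilon}$.
\item For $t=(p,P,p')$, where the body of $P$ has the initial state $p_0$: \ $p\mapsto t\triangleleft\wk$ and $\pr{t,\wk}\downarrow\pr{p_0,p'}$.
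\item For every final state $p$ of a body and every state $p'$: \ $p\uparrow\mathit{ret}$ and $\pr{\mathit{ret},p'}\mapsto\pr{p',\epsilon}$.
\end{itemize}

\begin{lem}\label{lem:threads}
Every run of $\mathcal M$ is $2$-bounded, and $\mathit{done}$ is reachable if and only if the SCP halts.
\end{lem}

\begin{proof}
The initial thread has switch number $0$ and the workers have switch number $1$. Counter threads and owners have switch number $2$, and they terminate as soon as they become active.

Consider the configurations whose global state is a state of one of the automata. In such a configuration, the scopes above the bottom one represent the unfinished calls, and their owners are the return addresses. The number of threads in state $c$ in the detached pool is the value of the global counter $c$. Their number in the pool of a scope is the value of the scoped counter $c$ in the corresponding call. Each of the last four groups of rules leads from one such configuration to the next, and performs exactly an increment, a decrement, the start of a call, or a return. The only additional requirement is a worker for each increment and each call, and enough workers for a given finite execution can be created at the beginning.
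\end{proof}

Lemma~\ref{lem:threads} gives the reduction.

\begin{prop}\label{prop:threads}
The halting problem for SCPs with $\ell$ scoped counters is polynomially reducible to the SR problem, and to the BSR$[k]$ problem for every $k\ge2$, for scoped DCFSs with $|\Gamma_{\sf sc}|=\ell$.
\end{prop}

\section{The halting problem for scoped counter programs}\label{sec:scp}

\begin{thm}\label{thm:scp}
For every $d\ge1$, the halting problem for SCPs with $d+8$ global counters and four scoped counters is $\FF_{\omega^d}$-hard. With four scoped counters and any number of global counters, it is $\FF_{\omega^\omega}$-hard.
\end{thm}

Fix $d\ge1$. The core of the construction uses the global counters $a_1,\dots,a_d,f,z$ and the scoped counters $\cT,\cA,\cB,\cC$. We use the name of a counter for its value as well, and we write $\va=(a_1,\dots,a_d)$. The units held in scoped counters are called \emph{tokens}. The \emph{cost} of a call is the amount by which it increases $z$.

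\subsection{Prices}\label{sec:prices}

For $\va\in\N^d$ and $j\in[0,d]$, let $s_j(\va)=a_1+\dots+a_j+j$. We define
\[
\delta(\va)=2^{-s_d(\va)},\qquad \md(\va)=\sum_{j=1}^d2^{-s_j(\va)},\qquad \lo=\md-\delta,\qquad \hi=\md+\delta .
\]
The argument $\va$ is omitted when it is clear. Let also $h_i=\sum_{j=1}^i2^{-s_j}+2^{-s_i}$ for $i\in[0,d]$. Since $h_{i-1}-h_i=2^{-s_{i-1}}(1-2^{-a_i})$, we have
\begin{equation}\label{eq:h}
1=h_0\ge h_1\ge\dots\ge h_d=\hi,\qquad\text{and}\qquad h_{i-1}=h_i\ \text{ if } a_i=0 .
\end{equation}

We first give procedures that buy $\cA$-tokens at price $\hi$ and $\cC$-tokens at price $\lo$. For $\cU\in\{\cA,\cC\}$, let $\kappa^\cU_j=1$ for $j<d$, and let $\kappa^\cA_d=2$ and $\kappa^\cC_d=0$. For $j\in[1,d]$, define
\[
G^\cU_0\to[+\cU],\qquad
G^\cU_j\to[+\kappa^\cU_j z]\;H^\cU_j\,H^\cU_j,\qquad
H^\cU_j\to[-a_j]\;H^\cU_j\,H^\cU_j\;[+a_j]\ \ \big|\ \ G^\cU_{j-1},
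\]
and let $G^\cU\to(G^\cU_d)^*$. These procedures restore $\va$, and they change no other counter than $z$ and $\cU$.

\begin{lem}\label{lem:buy}
A call of $G^\cA$ (resp.\ $G^\cC$) that returns $M$ tokens costs at least $\hi\cdot M$ (resp.\ $\lo\cdot M$). Equality can be achieved for every multiple $M$ of $2^{s_d}$.
\end{lem}

\begin{proof}
A call of $G^\cU_j$ starts with $a_1,\dots,a_j$ at their original values. It contains at most $2^{a_j+1}$ calls of $G^\cU_{j-1}$, and this number can be attained. There are $M$ calls of $G^\cU_0$, hence at least $2^{-s_j}M$ calls of $G^\cU_j$. So the cost is at least $M\sum_j\kappa^\cU_j2^{-s_j}$, which is the stated amount. Equality holds if all calls branch as much as possible.
\end{proof}

\subsection{Blending tokens}\label{sec:blend}

The main part of the construction consists of a procedure $X$, which produces $\cT$-tokens, and a procedure $Y$, which produces $\cB$-tokens. The body of each is the union of the lines given for it. In the last two lines, $i\in[1,d-1]$ and $j\in[2,d]$.
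\begin{align}
X&\to[+f]\;G^\cA\;Y\;G^\cC\;[-\cA-2\cB-\cC+4\cT]^*\tag{X0}\\
X&\to[-f]\;X\;[+f]\;[-\cT+\cA]^*\;[-f]\;Y\;[+f]\;G^\cC\;[-2\cA-\cB-\cC+4\cT]^*\tag{X1}\\
Y&\to[+\cB+z]^*\tag{Y0}\\
Y&\to[-a_d]\;X\;[+a_d]\;[-\cT+\cB]^*\tag{Y1}\\
Y&\to[-a_i+(d-i)f]\;L_{i+1}\;[+a_i]\;[-\cT+\cB]^*\tag{Y2}\\
L_j&\to[-f+a_j]\;L_j\;[+f-a_j]\ \ \big|\ \ X\notag
\end{align}
A call of $L_j$ moves some amount from $f$ to $a_j$, calls $X$, and moves the same amount back. By induction on the size of calls, all these procedures restore $\va$ and do not decrease $f$. Moreover, every call of $X$ increases $f$ by at least one, and so does every call of $Y$ that does not use (Y0). We say that a call has \emph{parameters} $(\va,f,f')$ if it starts with the values $\va$ and $f$, and ends with the value $f'$ in the counter $f$.

Intuitively, $Y$ calls $X$ with a smaller vector to obtain tokens at a price slightly above $\hi$. The procedure $X$ repeatedly blends such tokens with tokens of price $\lo$, so that the price of its output approaches $\md$. The counter $f$ limits both the number of blending steps and the choice of the smaller vector. The resulting prices are
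\[
\pi_X(\va,f,f')=\md+\delta\,(2^{-f}-2^{-f'}),\qquad
\pi_Y(\va,f,f')=\hi+2\delta\,(2^{-f}-2^{-f'}).
\]

Nothing forces a call to run its loops to the end. It may leave tokens to be used by its callers. The next lemma shows that this never pays off.

\begin{lem}\label{lem:sound}
A call of $X$ with parameters $(\va,f,f')$ that returns $M$ tokens in $\cT$ costs at least $\pi_X(\va,f,f')\cdot M$.
\end{lem}

The proof is in Appendix~\ref{app:sound}. It depends on the tokens being scoped: otherwise, cheap tokens produced early could be used by later calls with smaller vectors.

We now describe the calls that always make the largest possible choice. Their effect on $f$ is given by functions $\Phi_\va$ for $X$ and $\Psi_\va$ for $Y$, defined by induction on $\va$. We let $\Psi_{\mathbf 0}(f)=f$ and
\[
\Phi_\va(0)=\Psi_\va(1),\qquad \Phi_\va(f+1)=\Psi_\va(\Phi_\va(f))+1 .
\]
If $\va\ne\mathbf 0$ and $i$ is the largest index with $a_i>0$, we let
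\[
\Psi_\va(f)=\begin{cases}
\Phi_{\va-\ve_d}(f)&\text{if }i=d,\\
\Phi_{\va-\ve_i+m\ve_{i+1}}(0)+m,\ \text{ where }m=f+d-i,&\text{if }i<d.
\end{cases}
\]

\begin{lem}\label{lem:complete}
For all $\va$ and $f$, there is $K\ge1$ such that, for every multiple $M$ of $K$, the procedure $X$ has a call with parameters $(\va,f,\Phi_\va(f))$ that returns $M$ tokens in $\cT$ and no others, and costs exactly $\pi_X(\va,f,\Phi_\va(f))\cdot M$.
\end{lem}

\begin{lem}\label{lem:growth}
For every $x\in\N$, we have $\Phi_{(3x+3)\ve_1}(0)>F_{\omega^d}(x)$.
\end{lem}

These lemmas are proved in Appendices~\ref{app:complete} and~\ref{app:growth}.

\subsection{From the procedure $X$ to multiplication triples}\label{sec:triple}

Let $x\in\N$ and $n=3x+3$. We add global counters $b,r,y$ and the following procedures, where $j\in[0,n-1]$:
\begin{gather*}
\Triple\to[+n\,a_1]\;X\;[-\cT+y+r]^*\;\big([-z]\,D_n\big)^*\;[+(d-1)f]\;E,\\
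D_0\to[-r],\qquad D_{j+1}\to D_j\,D_j,\qquad E\to[-f]\;E\,E\;[+f]\ \ \big|\ \ [+b].
\end{gather*}
A call of $D_n$ subtracts exactly $2^n$ from $r$. A call of $E$ adds at most $2^f$ to $b$, and it can add exactly $2^f$.

\begin{lem}\label{lem:triple}
Consider the calls of $\Triple$ that start with all counters at zero and end with $z=0$.
\begin{enumerate}
\item Each of them ends with $y\ge2br$.
\item Some of them end with $y=2br$, $b\ge F_{\omega^d}(x)$ and $r\ge F_{\omega^d}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The subcall of $X$ has parameters $(n\ve_1,0,N)$ for some $N$. By \eqref{eq:h}, we have $\hi(n\ve_1)=h_1(n\ve_1)=2^{-n}$. Since $\delta(n\ve_1)=2^{-n-d}$, it follows that
\[
\pi_X(n\ve_1,0,N)=\hi-\delta\,2^{-N}=2^{-n}\,(1-2^{-N-d}).
\]
Let $Z$ be the cost of this subcall. It returns at least as many $\cT$-tokens as the final value of $y$, so Lemma~\ref{lem:sound} gives $2^nZ\ge(1-2^{-N-d})\,y$. As $z$ is zero at the end, the final values satisfy
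\[
r=y-2^nZ\le2^{-N-d}\,y\qquad\text{and}\qquad b\le2^{N+d-1}.
\]
This proves the first claim.

For the second claim, take the call of $X$ from Lemma~\ref{lem:complete}, move all its $M$ tokens to $y$ and $r$, empty $z$, and let $E$ add its maximum. Both inequalities become equalities. Lemma~\ref{lem:growth} gives $b\ge N>F_{\omega^d}(x)$, and $r=2^{-N-d}M$ is as large as we wish.
\end{proof}

\subsection{From counter machines to SCPs}

Let $\mathcal K$ be a counter machine. Its counters $c_1,c_2$ become global counters. An increment of $c_i$ is translated into $[-r+c_i]$, and a decrement into $[+r-c_i]$. A zero test of $c_1$ is translated into
\[
\test_1=[-b]\;[-c_2+c_1-y]^*\;[-r+c_2-y]^*\;[-c_2+r-y]^*\;[-c_1+c_2-y]^*,
\]
and $\test_2$ is obtained by exchanging $c_1$ and $c_2$. All these updates preserve the sum $R=c_1+c_2+r$.

\begin{lem}\label{lem:test}
An execution of $\test_i$ decreases $y$ by at most $2R$. If it decreases $y$ by exactly $2R$, then $c_i=0$ at its start, and it restores $c_1,c_2,r$. Such an execution exists whenever $c_i=0$, $b\ge1$ and $y\ge2R$.
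\end{lem}

\begin{proof}
Let $i=1$, and let $m_1,\dots,m_4$ be the numbers of iterations of the four loops. In terms of the initial values, we have $m_1\le c_2$, $m_2\le r$, $m_3\le c_2-m_1+m_2$ and $m_4\le c_1+m_1$. Hence $m_1+m_2\le R-c_1$ and $m_3+m_4\le R$. The total is $2R$ exactly when $c_1=0$, $m_1=m_4=c_2$ and $m_2=m_3=r$. These choices restore the three counters.
\end{proof}

For each state $q$ of $\mathcal K$, we introduce a procedure $S_q$. For each transition from $q$ to $q'$, its body contains the translation of the transition followed by $S_{q'}$. The body for the final state is $(\test_1)^*$.

It remains to enforce $z=y=0$ at the end. We add a global counter $w$, and we give it a coefficient in every update introduced so far, in such a way that the update preserves $w+z+y$. With $q_{\sf in}$ the initial state of $\mathcal K$, the main procedure is
\[
\Main\to[+w]\;\Main\;[-w]\ \ \big|\ \ \Triple\;S_{q_{\sf in}} .
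\]
The resulting program has the $d+8$ global counters $a_1,\dots,a_d,f,z,b,r,y,c_1,c_2,w$ and four scoped counters. It can be built in time polynomial in $d$, $x$ and the size of $\mathcal K$.

\begin{lem}\label{lem:machine}
If the program halts, then $\mathcal K$ accepts. If $\mathcal K$ accepts within $F_{\omega^d}(x)$ steps, then the program halts.
\end{lem}

\begin{proof}
A call of $\Main$ sets $w$ to some value $W$, executes $\Triple\;S_{q_{\sf in}}$ while keeping $w+z+y=W$, and subtracts $W$ from $w$. The subtraction is possible only if $z=y=0$. Conversely, $w$ does not block a given execution if $W$ is large enough. So the program halts if and only if, ignoring $w$, the sequence $\Triple\;S_{q_{\sf in}}$ has an execution that ends with $z=y=0$.

Take such an execution. The counter $z$ is not used after $\Triple$, so the values $b_0,r_0,y_0$ at the end of $\Triple$ satisfy $y_0\ge2b_0r_0$ by Lemma~\ref{lem:triple}. At most $b_0$ tests follow. Each decreases $y$ by at most $2r_0$, and together they decrease it by $y_0$. Thus each decreases it by exactly $2r_0$. By Lemma~\ref{lem:test}, all tests are correct, and the execution follows an accepting run of $\mathcal K$.

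Now take an accepting run of at most $F_{\omega^d}(x)$ steps, and start with a call of $\Triple$ given by the second part of Lemma~\ref{lem:triple}. The counters $r$ and $b$ suffice to simulate the run, with each test decreasing $y$ by $2r_0$. In the final state, we repeat $\test_1$ until $b=0$. At that point $y=0$.
\end{proof}

Theorem~\ref{thm:scp} follows from Theorem~\ref{thm:source} and Lemma~\ref{lem:machine}. For $\alpha=\omega^d$, we keep $d$ fixed. For $\alpha=\omega^\omega$, we take $d=x+1$, so that $F_{\omega^d}(x)=F_{\omega^\omega}(x)$. Together with Proposition~\ref{prop:threads}, this proves Theorem~\ref{thm:main}.

\section{Extended branching VASSs and two-variable logic on data trees}

An \emph{extended branching VASS with ordered constraints} has finitely many states and counters, and derives pairs of a state and a vector of natural numbers. A leaf rule derives a pair $(q,\mathbf 0)$. A unary rule changes the state and adds or subtracts a unit vector. In addition, there is a set of constraints, which are triples $\theta=(i_\theta,j_\theta,l_\theta)$ of counters. A binary rule $(q_1,q_2,q)$ derives
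\[
\Big(q,\ \mathbf v_1+\mathbf v_2+\sum_\theta m_\theta\ve_{l_\theta}\Big)
\quad\text{from}\quad
\Big(q_1,\ \mathbf v_1+\sum_\theta m_\theta\ve_{i_\theta}\Big)
\ \text{ and }\
\Big(q_2,\ \mathbf v_2+\sum_\theta m_\theta\ve_{j_\theta}\Big),
\]
for any nonnegative vectors $\mathbf v_1,\mathbf v_2$ and any $m_\theta\in\N$. The reachability problem asks whether a given pair $(q,\mathbf 0)$ is derivable. This is the model of \cite{JSD16}, in the variant where constraints distinguish the left child from the right one.

A \emph{data tree} is a finite ordered tree whose nodes carry a letter and a value from an infinite set. We consider first-order sentences with two variables that use the letters, equality of values, and the child, next-sibling, descendant and document-order relations.

\begin{thm}\label{thm:trees}
Reachability in extended branching VASSs with ordered constraints is $\FF_{\omega^\omega}$-hard, and it is $\FF_{\omega^d}$-hard with $2d+21$ counters. Satisfiability of two-variable logic on data trees with document order is $\FF_{\omega^\omega}$-hard.
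\end{thm}

By contrast, two-variable logic on data words is in $\FF_\omega$ \cite{BDMSS11,LS19}. Our reductions use the left-to-right order, so we claim nothing about symmetric constraints or about the logic without document order.

\subsection{From calls to trees}

Consider an SCP. We append to its main call a loop that may decrement any counter, so that a halting program can end with all counters at zero. We turn the bodies into automata with unit updates, as before. Finally, we replace each update of a global counter by a call of a new procedure that performs only this update.

An \emph{execution tree} is a finite ordered tree of the following form. A leaf is labelled by the initial state of a body. Any other node is labelled by a transition that leaves the state of its first child, and the state of the node is the target of this transition. If the transition is an update, there is no other child. If it calls $P$, there is a second child, whose state is final in the body of $P$. The state of the root is final in the body of the main procedure.

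\begin{lem}\label{lem:tree}
The program halts if and only if there is an execution tree and, for every counter, a bijection from its increments to its decrements that maps each increment to an ancestor if the counter is scoped, and to a node on its right if the counter is global.
\end{lem}

\begin{proof}
The postorder of an execution tree is the order of execution. Just after a node, the value of a scoped counter in the current call is the number of its increments minus the number of its decrements in the subtree of the node. The value of a global counter is the same difference, taken over the prefix of the postorder that ends at the node. The program halts if and only if, in some tree, all these differences are nonnegative and they are zero at the root.

The bijections imply this condition. Conversely, under this condition, we process the decrements in postorder, and match each with an unmatched increment in its subtree or prefix, respectively. Such an increment exists because the difference at the decrement is nonnegative. No update of a global counter is an ancestor of another one, so the postorder on these updates is the left-to-right order.
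\end{proof}

\subsection{From trees to branching systems and formulas}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We give polynomial reductions from the halting problem for SCPs and apply Theorem~\ref{thm:scp}.

The rules of the branching system are those that build execution trees. Scoped counters are kept as they are. A global counter $c$ is replaced by two counters $c^+$ and $c^-$, which are incremented by the updates $[+c]$ and $[-c]$, respectively. We add one more counter $o$, which can be decremented at any time, and the constraints $(c^+,c^-,o)$. A pair of $c^+$ and $c^-$ can be cancelled exactly when the increment is on the left of the decrement, namely at their lowest common ancestor. By Lemma~\ref{lem:tree}, a final state of the main procedure is derivable with the vector $\mathbf 0$ if and only if the program halts. We may assume that there is only one such state. The number of counters is $2(d+8)+4+1$.

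The formula first states that the labels form an execution tree. This is a condition on each node and its children, which is expressible with two variables. For every counter $c$, the formula then states that:
\begin{itemize}
\item distinct increments of $c$ have distinct values, and so do distinct decrements of $c$;
\item every decrement of $c$ has the same value as some increment of $c$;
\item every increment of $c$ has the same value as a decrement of $c$ that is its ancestor if $c$ is scoped, and that follows it in document order if $c$ is global.
\end{itemize}
Such values exist exactly when the bijections of Lemma~\ref{lem:tree} do.
\end{proof}

\section{Conclusion}

A bound on the context switches of each thread gives elementary complexity when the pending threads form one pool. We have shown that, with nested scopes, the same bound leaves a hyper-Ackermann-hard problem, even for finite-state threads. A practical analysis of such programs therefore has to restrict the scopes as well.

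The main open question is whether the four scoped counters can be removed, which would settle the complexity of pushdown VASSs. Our construction needs them for one purpose, to keep the tokens held by a call out of reach of its later subcalls. A stack offers a place to store these tokens, but we know of no way to force a run to put them there. It would also be interesting to know whether Theorem~\ref{thm:trees} holds without the left-to-right order.

\appendix

\section{The proof of Lemma \ref{lem:sound}}\label{app:sound}

We start with the relations between prices. Expanding the definitions gives
\begin{align}
\hi+2\pi_Y(\va,f+1,f')+\lo&=4\pi_X(\va,f,f')+2\delta\,(1-2^{-f}),\label{eq:X0}\\
2\pi_X(\va,f-1,f_1)+\pi_Y(\va,f_1,f_2)+\lo&=4\pi_X(\va,f,f_2+1).\label{eq:X1}
\end{align}
These identities correspond to (X0) and (X1). The next lemma corresponds to (Y1) and (Y2).

\begin{lem}\label{lem:descent}
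Let $a_i\ge1$. If $i=d$, let $m=0$ and $\va'=\va-\ve_d$. If $i<d$, let $m\in[0,f+d-i]$ and $\va'=\va-\ve_i+m\ve_{i+1}$. Then $\lo(\va')\ge\lo(\va)$, and
\[
\pi_X(\va',\,f+d-i-m,\,f'-m)\ \ge\ \pi_Y(\va,f,f').
\]
The last inequality is an equality if $i=d$, and also if $a_{i+1}=\dots=a_d=0$ and $m=f+d-i$.
\end{lem}

\begin{proof}
Write $\delta=\delta(\va)$. We have $s_d(\va')=s_d(\va)-1+m$, so the left-hand side equals
\begin{equation}\label{eq:three}
\sum_{j=1}^{i}2^{-s_j(\va')}\ +\ \sum_{j=i+1}^{d}2^{-s_j(\va')}\ +\ 2\delta\,\big(2^{-f-(d-i)}-2^{-f'}\big).
\end{equation}
The first sum is $h_i(\va)$, which is at least $\hi(\va)$ by \eqref{eq:h}. For $j>i$, we have
\[
s_j(\va')\le s_d(\va')-(d-j)\le s_d(\va)-1+f+(j-i).
\]
Hence the second sum is at least $2\delta\,2^{-f}(1-2^{-(d-i)})$. Therefore \eqref{eq:three} is at least $\hi(\va)+2\delta(2^{-f}-2^{-f'})$, as claimed. Under either of the stated conditions, each of these estimates is an equality.

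Finally, $\lo(\va')=\sum_{j=1}^{d-1}2^{-s_j(\va')}$. This equals $\lo(\va)$ if $i=d$, and it is at least $h_i(\va)\ge\hi(\va)\ge\lo(\va)$ if $i<d$.
\end{proof}

To account for unused $\cB$-tokens, we define
\[
\beta(\va,f)=\min\{1,\ \hi+2\delta\,2^{-f}\}.
\]
This function is nonincreasing in $f$. By \eqref{eq:h}, for all $f,f',f''\in\N$,
\begin{equation}\label{eq:order}
\pi_X(\va,f,f')\ \le\ \hi(\va)\ \le\ \beta(\va,f'')\ \le\ 1 .
\end{equation}
Lemma~\ref{lem:sound} is contained in the first part of the following statement.

\begin{lem}\label{lem:inv}
Consider a call with parameters $(\va,f,f')$, and let $\cT,\cA,\cB,\cC$ be the values that it returns.
\begin{enumerate}
\item If it is a call of $X$, then
\[
\cost\ \ge\ \pi_X(\va,f,f')\,(\cT+\cA)+\beta(\va,f')\,\cB+\lo\cdot\cC .
\]
\item If it is a call of $Y$, then there is $\sigma\ge\pi_Y(\va,f,f')$ with $\beta(\va,f')\le\sigma\le\beta(\va,f)$ such that
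\[
\cost\ \ge\ \sigma\,(\cT+\cA+\cB)+\lo\cdot\cC .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the size of the call, and distinguish the rule that it uses.

\medskip\noindent\textbf{Case (Y0).} Here $f'=f$, the cost is $\cB$, and there are no other tokens. We take $\sigma=\beta(\va,f)$, which lies between $\pi_Y(\va,f,f)=\hi$ and $1$.

\medskip\noindent\textbf{Cases (Y1) and (Y2).} All cost and all tokens come from one call of $X$. Its parameters are $(\va',f+d-i-m,f'-m)$, with $i$, $m$ and $\va'$ as in Lemma~\ref{lem:descent}. Let $\sigma=\pi_Y(\va,f,f')$. By that lemma and \eqref{eq:order},
\[
\sigma\ \le\ \pi_X(\va',f+d-i-m,f'-m)\ \le\ \beta(\va',f'-m)\ \le\ 1,
\]
and $\lo(\va)\le\lo(\va')$. The induction hypothesis thus gives the required bound on the cost before the last loop, and this loop preserves $\cT+\cB$. Since $\sigma\le1$, we have $\sigma\le\beta(\va,f)$. Since $f'\ge f+1$, we have $2^{-f}-2^{-f'}\ge2^{-f'}$, and hence $\sigma\ge\beta(\va,f')$.

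\medskip\noindent\textbf{Case (X0).} Let $\pi=\pi_X(\va,f,f')$. The subcall of $Y$ has parameters $(\va,f+1,f')$. Let $\sigma$ be the number that the induction hypothesis gives for it. By \eqref{eq:order}, we have $\pi\le\hi\le\beta(\va,f')\le\sigma$. We add the bound for $Y$ to the bounds of Lemma~\ref{lem:buy} for $G^\cA$ and $G^\cC$. This shows that the values before the last loop satisfy
\[
\cost\ \ge\ \pi\,\cT+\hi\cdot\cA+\sigma\,\cB+\lo\cdot\cC .
\]
By \eqref{eq:X0}, we have $4\pi\le\hi+2\sigma+\lo$, so the last loop does not increase the right-hand side. The claim follows from $\hi\ge\pi$ and $\sigma\ge\beta(\va,f')$.

\medskip\noindent\textbf{Case (X1).} The subcalls of $X$ and $Y$ have parameters $(\va,f-1,f_1)$ and $(\va,f_1,f_2)$, where $f'=f_2+1$. Let $\pi=\pi_X(\va,f,f')$ and $\pi'=\pi_X(\va,f-1,f_1)$, and let $\sigma$ be the number given for the subcall of $Y$. As $f_1\ge f$, we have $2^{-(f-1)}-2^{-f_1}\ge2^{-f}$, and so $\pi\le\pi'$. With \eqref{eq:order}, we obtain
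\[
\pi\ \le\ \pi'\ \le\ \beta(\va,f')\ \le\ \beta(\va,f_2)\ \le\ \sigma\ \le\ \beta(\va,f_1).
\]
It follows that each of the subcalls of $X$, $Y$ and $G^\cC$ costs at least $\pi'(\cT+\cA)+\sigma\,\cB+\lo\cdot\cC$, evaluated on the values that it returns. The loop $[-\cT+\cA]^*$ preserves this expression. Hence the values before the last loop satisfy
\[
\cost\ \ge\ \pi\,\cT+\pi'\cA+\sigma\,\cB+\lo\cdot\cC .
\]
By \eqref{eq:X1}, we have $4\pi\le2\pi'+\sigma+\lo$, so the last loop does not increase the right-hand side. The claim follows from $\pi'\ge\pi$ and $\sigma\ge\beta(\va,f')$.
\end{proof}

\section{The proof of Lemma \ref{lem:complete}}\label{app:complete}

We prove the lemma together with its counterpart for $Y$: for every multiple $M$ of a suitable positive number, $Y$ has a call with parameters $(\va,f,\Psi_\va(f))$ that returns $M$ tokens in $\cB$ and no others, and costs exactly $\pi_Y(\va,f,\Psi_\va(f))\cdot M$. We use induction on $\va$. For a fixed $\va$, we treat $Y$ first, and then $X$ by induction on $f$.

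\medskip\noindent\textbf{The procedure $Y$.} If $\va=\mathbf 0$, we use (Y0). The cost is $M$, and $\pi_Y(\mathbf 0,f,f)=\hi(\mathbf 0)=1$ by \eqref{eq:h}. Otherwise, let $i$ be the largest index with $a_i>0$. We use (Y1) if $i=d$. If $i<d$, we use (Y2) and let $L_{i+1}$ move the whole amount $m=f+d-i$. For the inner call of $X$, we take the one given by the induction hypothesis, and we turn all its tokens into $\cB$-tokens. The final value of $f$ is $\Psi_\va(f)$, and the cost is as claimed by the equality case of Lemma~\ref{lem:descent}.

\medskip\noindent\textbf{The procedure $X$.} We choose $K$ so that $K/4$ is a multiple of $2^{s_d}$ and of the numbers given by the induction hypothesis for the subcalls below. We use the calls of $G^\cA$ and $G^\cC$ that achieve equality in Lemma~\ref{lem:buy}.

If $f=0$, we use (X0). We obtain $M/4$ tokens from $G^\cA$, then $M/2$ tokens from $Y$, and $M/4$ tokens from $G^\cC$. The final value of $f$ is $\Psi_\va(1)=\Phi_\va(0)$.

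If $f>0$, we use (X1). We obtain $M/2$ tokens from $X$ and turn them into $\cA$-tokens. We then obtain $M/4$ tokens from each of $Y$ and $G^\cC$. The final value of $f$ is $\Psi_\va(\Phi_\va(f-1))+1=\Phi_\va(f)$.

In both cases, $M/4$ iterations of the last loop turn all tokens into $M$ tokens in $\cT$. The cost is as claimed, by \eqref{eq:X0} with $f=0$ in the first case, and by \eqref{eq:X1} in the second. \qed

\section{The proof of Lemma \ref{lem:growth}}\label{app:growth}

By induction on $\va$, we have $\Psi_\va(f)\ge f$, with strict inequality if $\va\ne\mathbf 0$. Consequently, every $\Phi_\va$ is strictly increasing, $\Phi_{\mathbf 0}(f)=f+1$, and
\begin{equation}\label{eq:double}
\Phi_\va(f)\ge2f+2\qquad\text{if }\va\ne\mathbf 0 .
\end{equation}

\begin{lem}\label{lem:shift}
Let $j\in[1,d]$, and let $\vc\in\N^d$ be zero in all components after the $j$-th. Then $\Phi_{\vc+l\ve_j}(f)\ge\Phi_\vc(f+l)$ for all $l,f\in\N$.
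\end{lem}

\begin{proof}
We use downward induction on $j$. For a fixed $j$, it suffices to treat $l=1$. First, $\Psi_{\vc+\ve_j}(f)\ge\Phi_\vc(f)$ for all $f$. For $j=d$, this holds by definition. For $j<d$ and $m=f+d-j$, the induction hypothesis gives
\[
\Psi_{\vc+\ve_j}(f)\ge\Phi_{\vc+m\ve_{j+1}}(0)\ge\Phi_\vc(m)\ge\Phi_\vc(f).
\]
It follows that $\Phi_{\vc+\ve_j}(0)\ge\Phi_\vc(1)$. With \eqref{eq:double}, it also follows that
\[
\Phi_{\vc+\ve_j}(f+1)\ge\Phi_\vc(\Phi_{\vc+\ve_j}(f))\ge\Phi_\vc(f+2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:compare}
For all $\va$ and $x$, we have $\Phi_\va(2x+2)\ge2F_{\alpha(\va)}(x)+1$.
\end{lem}

\begin{proof}
We use induction on $\va$. For $\va=\mathbf 0$, both sides equal $2x+3$. Otherwise, write $\va=\vc+\ve_j$, where $j$ is the largest index with $a_j>0$.

Suppose that $j=d$, so that $\alpha(\va)=\alpha(\vc)+1$. We show that $\Phi_\va(x+l)\ge2F^{\,l}_{\alpha(\vc)}(x)+2$ for all $l$. For $l=0$, this is \eqref{eq:double}. The step from $l$ to $l+1$ is
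\[
\Phi_\va(x+l+1)=\Phi_\vc(\Phi_\va(x+l))+1\ge\Phi_\vc\big(2F^{\,l}_{\alpha(\vc)}(x)+2\big)+1\ge2F^{\,l+1}_{\alpha(\vc)}(x)+2 .
\]
Taking $l=x+1$ gives $\Phi_\va(2x+1)\ge2F_{\alpha(\va)}(x)+2$, which implies the claim.

Suppose now that $j<d$. Then $\alpha(\va)$ is a limit, and $\alpha(\va)(x)=\alpha(\vc')$ for $\vc'=\vc+(x+1)\ve_{j+1}$. Let $m=\Phi_\va(2x+1)+d-j$. By \eqref{eq:double}, we have $m\ge4x+4$. Lemma~\ref{lem:shift} and the induction hypothesis give
\[
\Phi_\va(2x+2)\ge\Phi_{\vc+m\ve_{j+1}}(0)\ge\Phi_{\vc'}(m-x-1)\ge\Phi_{\vc'}(2x+2)\ge2F_{\alpha(\va)}(x)+1 .\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:shift} and~\ref{lem:compare},
\[
\Phi_{(3x+3)\ve_1}(0)\ \ge\ \Phi_{(x+1)\ve_1}(2x+2)\ >\ F_{\omega^{d-1}(x+1)}(x)\ =\ F_{\omega^d}(x),
\]
which is Lemma~\ref{lem:growth}. \qed

\end{document}
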